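\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hameo}{\mathrm{Hameo}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theo}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title{Automatic continuity and Polish topologies for the simple group
of area-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The group of area-preserving homeomorphisms of the disc, or of the sphere,
has a unique minimal normal subgroup, its commutator subgroup, which is
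simple. We show that this simple group fails the automatic continuity
property for \emph{every} separable metrisable group topology, and that it
has no Polish group topology. It follows that no non-trivial normal subgroup
obtained by a separable completion, in the manner of Oh and M\"uller, can be
perfect.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Le groupe des hom\'eomorphismes conservatifs du disque, ou de la sph\`ere,
poss\`ede un unique sous-groupe distingu\'e minimal, son groupe d\'eriv\'e,
qui est simple. Nous montrons que ce groupe simple n'a la propri\'et\'e de
continuit\'e automatique pour \emph{aucune} topologie de groupe m\'etrisable
s\'eparable, et qu'il n'admet pas de topologie de groupe polonais. Aucun
sous-groupe distingu\'e non trivial obtenu par une compl\'etion s\'eparable,
\`a la mani\`ere de Oh et M\"uller, ne peut donc \^etre parfait.
\end{abstract}
\selectlanguage{english}

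\textbf{AMS classification:} 57S05, 37E30, 54H11, 53D40.

\textbf{Keywords:} automatic continuity; Polish group; area-preserving
homeomorphism; commutator subgroup; quasi-morphism.

\bigskip
\bigskip

Let $S$ be the closed disc $\bbD^2$ or the sphere $\bbS^2$, and let
$$
G=\Homeo(S,\partial S,\mathrm{Area})
$$
be the group of homeomorphisms of $S$ that preserve area and orientation and
fix a neighbourhood of $\partial S$ pointwise. Cristofaro-Gardiner,
Humili\`ere, Mak, Seyfaddini and Smith proved that the commutator subgroup
$G'=[G,G]$ is simple, and asked for a geometric description of it
(\cite{CHMSS2}). We consider the topological side of this problem.

\begin{ques}\label{ques.main}
Does $G'$ carry a separable metrisable group topology with the automatic
continuity property, that is, for which every morphism from $G'$ to a Polish
group is continuous? Does it carry a Polish group topology?
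\end{ques}

The classical simple groups of transformations of a closed manifold all come
with a Polish topology. This is the case for the identity component of the
homeomorphism group, for the group of Hamiltonian diffeomorphisms
(\cite{Banyaga}), and for Fathi's simple group of volume-preserving
homeomorphisms in dimension at least three (\cite{Fathi}). The first of these
has the automatic continuity property, by theorems of Rosendal for surfaces
(\cite{Rosendal}) and of Mann in general (\cite{Mann}).

For area-preserving homeomorphisms the simple group has been harder to
locate. Fathi asked whether $G$ itself is simple, a question which Le Roux
showed to be equivalent, on the disc, to a fragmentation problem
(\cite{LeRoux}). The answer is negative (\cite{CHS1,CHS2}). The next
candidate was the normal subgroup $\Hameo$ of Oh and M\"uller
(\cite{OhMuller}), obtained by completing the group of Hamiltonian isotopies
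with respect to the $C^0$ and Hofer distances. It was ruled out
in~\cite{CHMSS2}: neither $\Hameo(\bbS^2)$ nor the kernel of the Calabi
morphism on $\Hameo(\bbD^2)$ is perfect. The same paper extends the Calabi
invariant to discontinuous morphisms from the group of the disc to $\bbR$.
These morphisms vanish on $G'$, so they leave Question~\ref{ques.main}
untouched. We have not seen the question in print in this form. We answer both
of its parts in the negative.

\begin{theo}\label{theo.continuity}
Let $\mathcal T$ be any separable metrisable group topology on $G'$. There
exist a Polish group $E$ and a morphism $\Phi:G\to E$ whose restriction to
$G'$ is not continuous for $\mathcal T$.
\end{theo}

Note that $\Phi$ is defined on the whole of $G$. Taking the $C^0$ topology
for $\mathcal T$, we see that the abelianisation does not account for the
failure of automatic continuity of $G$. For the second statement, recall that
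a subgroup of $G$ is \emph{Polishable} if it has a Polish group topology
finer than the $C^0$ topology.

\begin{theo}\label{theo.polish}
The group $G'$ has no Polish group topology, and it is not a countable union
of Polishable subgroups. Consequently, a non-trivial normal subgroup of $G$
having one of these two properties is never perfect.
\end{theo}

The image of a Polish group under a continuous morphism is Polishable. This
applies to the time-one map on a complete separable group of isotopies. Thus
Theorem~\ref{theo.polish} contains the non-perfectness results just quoted,
and it shows that replacing the Hofer distance with a finer separable one
will never produce a simple normal subgroup.

The proofs use a sequence $(\nu_k)$ of continuous quasi-morphisms with
uniformly bounded defects, taken from~\cite{CHMSS1,CHMSS2}. The sequence
$(\nu_k(g))_k$ is bounded when $g\in G'$. In~\cite{CHMSS2}, elements for which
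such a sequence is unbounded are used to disprove perfectness. We look
instead inside $G'$, and show that the bounded sequences which occur are too
numerous to stay within a bounded distance of a countable set. The reason is
that a product of $m$ commutators, for a suitable fixed $m$, can be perturbed
at an arbitrarily small scale so as to add $1$ to $\nu_k$ for all large $k$,
\emph{without increasing the number of commutators}. On the other hand, a
positive answer to either part of Question~\ref{ques.main} would provide such
a countable set.

Section~\ref{sec.narrow} recalls the quasi-morphisms and defines
\emph{narrow} subgroups. Section~\ref{sec.squares} contains an approximation
lemma, which serves in section~\ref{sec.not-narrow} to prove that $G'$ is not
narrow. Theorems~\ref{theo.continuity} and~\ref{theo.polish} are deduced in
sections~\ref{sec.continuity} and~\ref{sec.polish}, which may be read in
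either order. Section~\ref{sec.comments} collects some consequences.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The narrow subgroups}\label{sec.narrow}

Following~\cite{CHMSS2}, we give the sphere area $1$ and identify $\bbD^2$,
endowed with a constant multiple of the Euclidean area form, with a
hemisphere. Extension by the identity makes the group of the disc a subgroup
of the group of the sphere. In both cases we denote by $\overline G$ the
closure of $G$ in $\Homeo(\bbS^2)$. It is a Polish group for the $C^0$
topology.

\subsection*{The quasi-morphisms $\nu_k$}

A real function $\nu$ on a group is a \emph{homogeneous quasi-morphism of
defect at most $D$} if $|\nu(gh)-\nu(g)-\nu(h)|\leq D$ and
$\nu(g^p)=p\,\nu(g)$ for all $g,h$ and all integers $p$. Such a function is
invariant under conjugation, additive on pairs of commuting elements, and
bounded by $D$ on commutators.

The next proposition is all that we need from Floer theory. The first two
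items are in~\cite[Theorems 7.6 and 7.7]{CHMSS1}, and are recalled
in~\cite[section 2.2]{CHMSS2}; the third is~\cite[Theorem 1.3]{CHMSS2}.
Related invariants were constructed by Polterovich and Shelukhin
(\cite{PS}).

\begin{prop}[Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini, Smith]
\label{prop.links}
There are functions $\mu_k$, $k\geq1$, on the group of Hamiltonian
diffeomorphisms of $\bbS^2$ with the following properties.
\begin{enumerate}
\item Each $\mu_k$ is a homogeneous quasi-morphism of defect at most $2/k$.
\item Each difference $\mu_k-\mu_l$ is $C^0$-continuous, and extends
continuously to the $C^0$-closure of that group, which consists of all area
and orientation preserving homeomorphisms.
\item Let $H$ be a smooth function, compactly supported in the interior of
$\bbD^2$, with finitely many critical values. The time-one map $\phi_H$ of its
Hamiltonian flow satisfies
$$
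\lim_{k\to\infty}k\,\mu_k(\phi_H)=\Cal(\phi_H)-\tfrac12\Ru(\phi_H).
$$
\end{enumerate}
\end{prop}

Here $\Cal(\phi_H)$ is the integral of $H$. The Ruelle invariant is given by a
formula of Gambaudo and Ghys (\cite{GG}, see~\cite[section 2.1]{CHMSS2}),
\begin{equation}\label{eq.ruelle}
\Ru(\phi_H)=\int_\bbR n_H(\xi)\,d\xi ,
\end{equation}
where $n_H(\xi)$ counts the circles of the regular level $H^{-1}(\xi)$, with
sign $+$ if $H$ increases as one crosses the circle inwards and with sign $-$
otherwise. We set
$$
\nu_k=k\,(\mu_k-\mu_{2k}).
$$
By the first two items, \emph{each $\nu_k$ is a continuous homogeneous
quasi-morphism on $\overline G$ of defect at most $3$.} If $H$ is as in the
third item and has integral zero, then
\begin{equation}\label{eq.weyl}
\lim_{k\to\infty}\nu_k(\phi_H)=-\tfrac14\Ru(\phi_H).
\end{equation}

\subsection*{Definition of narrowness}

For $g\in\overline G$ and $C>0$ let
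$$
\|g\|=\sup_{k\geq 1}|\nu_k(g)|\in[0,\infty],
\qquad B_C=\{g\in\overline G:\ \|g\|\leq C\}.
$$
The following facts are immediate from the above.

\begin{prop}\label{prop.basic}
The sets $B_C$ are closed. We have $\|g^{-1}\|=\|g\|$ and
$\|gh\|\leq\|g\|+\|h\|+3$. A product of $m$ commutators belongs to $B_{6m}$;
in particular $\|\cdot\|$ is finite on $G'$.
\end{prop}

We say that a subgroup $P$ of $G$ is \emph{narrow} if, for some $C$, it is
covered by countably many sets $g_iB_C$ with $g_i\in G$. It is essential that
$C$ does not depend on $i$. Topologies give rise to narrow subgroups as
follows.

\begin{lemm}\label{lem.separable}
If a subgroup $P$ has a separable group topology for which $\|\cdot\|$ is
bounded on a neighbourhood of the identity, then $P$ is narrow.
\end{lemm}

\begin{proof}
Let $U\subset B_C$ be such a neighbourhood, and let $(g_i)$ be a dense
sequence in $P$. For every $g\in P$ the set $gU$ contains some $g_i$. Then
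$g\in g_iU^{-1}\subset g_iB_C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation by permutations of squares}\label{sec.squares}

Fix a closed Euclidean square $Q$ in the interior of $\bbD^2$. Let $G_Q$ be
the group of elements of $G$ that are the identity outside the interior of
$Q$. It is closed in $\overline G$, hence Polish. Its topology is induced by
the uniform Euclidean distance $d$.

For $n\geq1$, cut $Q$ into $n^2$ equal closed square cells $C_j$, with centres
$x_j$ and diameter $\delta_n$. Let $P_j$ be the image of $C_j$ under the
homothety with centre $x_j$ and ratio $1/\sqrt2$. The squares $P_j$ are
pairwise disjoint and fill half of the area of $Q$, whatever the value of
$n$. We say that $v\in G_Q$ is \emph{$n$-rigid} if there is a permutation
$\sigma$ such that $v$ maps each $P_j$ onto $P_{\sigma(j)}$ by a translation.

\begin{lemm}\label{lem.rigid}
Let $u\in G_Q$ and $\varepsilon>0$. For every large enough $n$ there is an
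$n$-rigid element $v\in G_Q$ with $d(u,v)<\varepsilon$.
\end{lemm}

Approximations of this kind are classical, and go back to Oxtoby and Ulam and
to Lax (\cite{OU,Lax}). We give a proof of the precise version we need. It
uses the following extension property (\cite[Theorem 2.4]{AP}): \emph{if
$(p_j)$ and $(q_j)$ are two finite families of distinct interior points of
$Q$ with $|p_j-q_j|<\eta$, then some $h\in G_Q$ with $d(h,\Id)<\eta$ sends
each $p_j$ to $q_j$.} The last step is a variant of Bonatti's trick
in~\cite[section 1]{LeRoux}, where invariant discs are resized by a conjugacy
that does not preserve area.

\begin{proof}
Let $\omega$ be a modulus of continuity of $u$, and set
$\eta_n=\omega(\delta_n)+\delta_n$. This number tends to zero.

We first permute the centres. Since $u$ preserves area, the image of a union
of $r$ cells meets at least $r$ cells. By Hall's marriage lemma there is a
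permutation $\sigma$ such that $u(C_j)$ meets $C_{\sigma(j)}$ for every $j$.
Hence $|u(x_j)-x_{\sigma(j)}|<\eta_n$. The extension property gives
$u_1=hu\in G_Q$ with $u_1(x_j)=x_{\sigma(j)}$ and $d(u,u_1)<\eta_n$.

Next we permute tiny squares. Let $T_j$ be the ball of radius $r_0$ about
$x_j$ for the norm $|\cdot|_\infty$ whose balls are squares parallel to $Q$.
Choose $r_0$ so small that, for every $j$, both $u_1(T_j)$ and
$T_{\sigma(j)}$ lie in the interior of $C_{\sigma(j)}$. Let $\tau_j$ be the
translation from $T_j$ to $T_{\sigma(j)}$. The map
$\tau_ju_1^{-1}:u_1(T_j)\to T_{\sigma(j)}$ preserves area and orientation. By
the Schoenflies theorem it extends to a homeomorphism of $C_{\sigma(j)}$ that
fixes the boundary. The two complementary annuli have the same area, and
their boundaries have area zero. So the Oxtoby--Ulam theorem (\cite{OU})
allows us to make the extension area-preserving. Composing $u_1$ with these
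extensions, we get $u_2\in G_Q$ which equals $\tau_j$ on each $T_j$ and
satisfies $d(u_1,u_2)\leq\delta_n$.

Finally we inflate the tiny squares. Let $R$ be half the side of a cell.
Define $\rho:[0,R]\to[0,R]$ by requiring that $\rho(r)^2$ be an affine
function of $r^2$ on $[0,r_0]$ and on $[r_0,R]$, with
$$
\rho(0)=0,\qquad \rho(r_0)=R/\sqrt2,\qquad \rho(R)=R .
$$
On each cell let
$$
\theta(x_j+y)=x_j+\rho(|y|_\infty)\,\frac{y}{|y|_\infty},\qquad
\theta(x_j)=x_j .
$$
This defines a homeomorphism $\theta$ of $Q$ that fixes the boundary of every
cell. It maps each $T_j$ onto $P_j$ by a homothety whose ratio does not depend
on $j$. Its Jacobian is the derivative of $\rho^2$ with respect to $r^2$, so
it is constant on $T=\bigcup_j T_j$ and constant on $Q\setminus T$. Both sets
are invariant under $u_2$. Therefore $v=\theta u_2\theta^{-1}$ preserves area,
and it is $n$-rigid. For $x\in Q$ and $z=\theta^{-1}(x)$ we have
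\begin{align*}
|v(x)-u(x)|
&\leq|\theta(u_2(z))-u_2(z)|+|u_2(z)-u(z)|+|u(z)-u(x)|\\
&\leq\delta_n+(\delta_n+\eta_n)+\omega(\delta_n),
\end{align*}
and this tends to zero as $n$ tends to infinity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutator subgroup is not narrow}\label{sec.not-narrow}

\begin{theo}\label{theo.not-narrow}
The group $G'$ is not contained in a countable union of narrow subgroups of
$G$.
\end{theo}

\subsection*{A model at every scale}

Let $A_j$ be the homothety of positive ratio that maps $Q$ onto $P_j$. For
$u\in G_Q$, let $\Delta_n(u)$ be equal to $A_juA_j^{-1}$ on each $P_j$, and to
the identity elsewhere. Then $\Delta_n$ is a morphism from $G_Q$ to itself,
and $d(\Delta_n(u),\Id)\leq\delta_n$ for every $u$. An $n$-rigid element $v$
preserves $\bigcup_jP_j$ and satisfies $vA_j=A_{\sigma(j)}$ on $Q$. Hence
\emph{every $n$-rigid element commutes with the image of $\Delta_n$.}

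Choose a smooth function $H$, supported in a round disc inside the interior of
$Q$ and depending only on the distance to its centre, as follows. It takes
the value $-8$ at the centre, increases to a positive maximum, then decreases
to zero and remains zero. Its only critical values are $-8$, the maximum and
$0$, and its integral vanishes. Let $w=\phi_H$.

\begin{lemm}\label{lem.model}
For every $n\geq1$ we have $\lim_{k\to\infty}\nu_k(\Delta_n(w))=1$.
\end{lemm}

\begin{proof}
The homothety $A_j$ multiplies areas by $1/(2n^2)$. Thus
$\Delta_n(w)=\phi_{H_n}$, where $H_n=\frac1{2n^2}H\circ A_j^{-1}$ on each
$P_j$ and $H_n=0$ elsewhere. This function has integral zero and three
critical values. A positive regular level is a union of pairs of circles with
opposite signs. A level $\xi\in(-4/n^2,0)$ consists of $n^2$ circles, all with
negative sign. Formula~\eqref{eq.ruelle} gives $\Ru(\phi_{H_n})=-4$, and we
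conclude by~\eqref{eq.weyl}.
\end{proof}

The Calabi invariant of $w$ vanishes. By Banyaga's theorem (\cite{Banyaga}),
$w$ is therefore a product of commutators of area-preserving diffeomorphisms
compactly supported in the interior of $Q$. Let $m$ be the number of
commutators in such a product. Consider the Polish space $X=(G_Q)^{2m}$ and
the continuous map
$$
W:X\to G',\qquad W(t_1,\dots,t_{2m})=[t_1,t_2]\cdots[t_{2m-1},t_{2m}] .
$$
We fix $s=(s_1,\dots,s_{2m})\in X$ with $W(s)=w$.

\subsection*{Perturbing a product of $m$ commutators}

\begin{lemm}\label{lem.perturb}
Let $O$ be a non-empty open subset of $X$. For every large enough $n$ there
exist $t,t'\in O$ such that, for every $k$,
$$
\nu_k(W(t'))-\nu_k(W(t))=\nu_k(\Delta_n(w)).
$$
\end{lemm}

\begin{proof}
Choose $u\in O$ and $\varepsilon>0$ such that $O$ contains every tuple whose
entries are $2\varepsilon$-close to those of $u$. For large $n$ we have
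$\delta_n<\varepsilon$, and Lemma~\ref{lem.rigid} provides $n$-rigid elements
$t_i$ with $d(u_i,t_i)<\varepsilon$ for $i=1,\dots,2m$. Set
$t'_i=\Delta_n(s_i)\,t_i$. Then $d(t_i,t'_i)\leq\delta_n$, so both $t$ and
$t'$ belong to $O$.

Every $t_i$ commutes with every $\Delta_n(s_l)$. It follows that
$$
W(t')=\Delta_n(W(s))\,W(t)=\Delta_n(w)\,W(t),
$$
and that the two factors on the right commute. Since $\nu_k$ is additive on
commuting pairs, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.not-narrow}]
By Baire's theorem it suffices to show that $W^{-1}(P)$ is meagre in $X$ for
every narrow subgroup $P$. Suppose $P\subset\bigcup_i g_iB_C$, and fix an
integer $p>2C+6$. The sets
$$
F_i=\{t\in X:\ W(t)^p\in g_iB_C\}
$$
are closed. They cover $W^{-1}(P)$, because $P$ is a subgroup. For
$t\in F_i$ and every $k$ we have
$$
|p\,\nu_k(W(t))-\nu_k(g_i)|\leq C+3 .
$$
So any two elements $t,t'$ of $F_i$ satisfy
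$$
\sup_k|\nu_k(W(t'))-\nu_k(W(t))|\leq\frac{2C+6}{p}<1 .
$$
By Lemmas~\ref{lem.model} and~\ref{lem.perturb}, every non-empty open set
contains a pair for which this supremum is at least $1$. Hence each $F_i$ has
empty interior.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automatic continuity implies narrowness}\label{sec.continuity}

Let $c=(c_k)$ be a sequence in $\ell^1$. Since $\|\cdot\|$ is finite on $G'$,
the series
$$
q_c(g)=\sum_{k\geq 1}c_k\,\nu_k(g)
$$
converges for every $g\in G'$. Its sum may be discontinuous. Its coboundary,
however, is the sum of a uniformly convergent series, and this provides the
target groups.

\begin{lemm}\label{lem.extension}
For every $c\in\ell^1$ there is a group law on $E=\bbR\times\overline G$ which
makes $E$, with the product topology, a Polish group, and a morphism
$\Phi:G\to E$ such that $\Phi(g)=(q_c(g),g)$ for every $g\in G'$.
\end{lemm}

\begin{proof}
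For $g,h\in\overline G$ let
$$
\beta(g,h)=\sum_{k\geq1}c_k\big(\nu_k(gh)-\nu_k(g)-\nu_k(h)\big).
$$
The $k$-th term is continuous and bounded by $3|c_k|$, so $\beta$ is
continuous. The identities
$$
\beta(f,g)+\beta(fg,h)=\beta(g,h)+\beta(f,gh),\qquad
\beta(\Id,g)=\beta(g,\Id)=\beta(g,g^{-1})=0
$$
hold term by term. Hence the formula
$$
(a,g)\,(b,h)=(a+b+\beta(g,h),\,gh)
$$
defines a continuous group law on $E$, in which the inverse of $(a,g)$ is
$(-a,g^{-1})$.

To define $\Phi$ outside $G'$ we use a discontinuous linear form, as is done
for the Calabi invariant in~\cite{CHMSS2}. Let $\Lambda$ be a linear form on
the space of all real sequences that coincides with the sum on $\ell^1$, and
let $q(g)=\Lambda\big((c_k\nu_k(g))_k\big)$ for $g\in G$. Then $q=q_c$ on
$G'$. The terms of the series defining $\beta$ form a sequence in $\ell^1$,
so linearity gives $q(gh)-q(g)-q(h)=\beta(g,h)$ for all $g,h\in G$. This means
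that $\Phi(g)=(q(g),g)$ is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.continuity}]
By Theorem~\ref{theo.not-narrow} and Lemma~\ref{lem.separable}, the function
$\|\cdot\|$ is unbounded on every $\mathcal T$-neighbourhood of the identity
in $G'$. As $\mathcal T$ is metrisable, there is a sequence $(g_j)$ in $G'$
that converges to the identity for $\mathcal T$ and satisfies
$\|g_j\|\to\infty$.

The map $c\mapsto q_c(g_j)$ is a bounded linear form on $\ell^1$, and its norm
is $\|g_j\|$. By the Banach--Steinhaus theorem there exists $c\in\ell^1$ for
which the sequence $(q_c(g_j))_j$ is unbounded. Let $\Phi$ be the morphism
given by Lemma~\ref{lem.extension} for this $c$. The sequence $(\Phi(g_j))$
does not converge in $E$, so the restriction of $\Phi$ to $G'$ is not
continuous for $\mathcal T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness implies narrowness}\label{sec.polish}

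\begin{lemm}\label{lem.polishable}
A Polishable subgroup $P$ of $G$ on which $\|\cdot\|$ is finite is narrow.
\end{lemm}

\begin{proof}
Give $P$ a Polish group topology finer than the $C^0$ topology. The sets
$P\cap B_C$, for $C\in\bbN$, are closed and cover $P$. By Baire's theorem one
of them has an interior point $g$. Then $g^{-1}(P\cap B_C)$ is a neighbourhood
of the identity, and it is contained in $B_{2C+3}$ by
Proposition~\ref{prop.basic}. Now apply Lemma~\ref{lem.separable}.
\end{proof}

To treat topologies that are not assumed to be related to the $C^0$ topology,
we use an argument of Kallman (\cite{Kallman}).

\begin{lemm}\label{lem.kallman}
Any Polish group topology on $G'$ is finer than the $C^0$ topology.
\end{lemm}

\begin{proof}
For an open subset $U$ of the interior of $S$, let $G'_U$ be the group of
elements of $G'$ whose support is contained in $U$. If $U$ is non-empty this
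group is not abelian. Indeed it contains the smooth area-preserving
diffeomorphisms of a small disc with zero Calabi invariant, which form a
non-trivial perfect group (\cite{Banyaga}).

For two such open sets let
$$
Z(U,V)=\{g\in\overline G:\ g(U)\cap V=\emptyset\}.
$$
An element $g$ of $G'$ belongs to $Z(U,V)$ if and only if
$$
[gag^{-1},b]=\Id\quad\mbox{for all } a\in G'_U \mbox{ and } b\in G'_V .
$$
Indeed, elements with disjoint supports commute. Conversely, if $g(U)$ meets
$V$, then both $gG'_Ug^{-1}$ and $G'_V$ contain the non-abelian group
$G'_{g(U)\cap V}$. Thus $G'\cap Z(U,V)$ is closed for every Hausdorff group
topology on $G'$.

Let $U$ and $V$ range over a countable basis of the interior of $S$. The sets
$Z(U,V)$ are closed in $\overline G$ and separate its points. A countable
family of Borel sets that separates the points of a Polish space generates its
Borel $\sigma$-algebra (\cite[section 14]{Kechris}). So, for any Polish group
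topology on $G'$, the inclusion $G'\to\overline G$ is a Borel morphism between
Polish groups. Such a morphism is continuous
(\cite[Theorem 9.10]{Kechris}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.polish}]
Every Polishable subgroup of $G'$ is narrow, by Proposition~\ref{prop.basic}
and Lemma~\ref{lem.polishable}. By Theorem~\ref{theo.not-narrow}, countably
many of them cannot cover $G'$. In particular $G'$ is not Polishable, and
Lemma~\ref{lem.kallman} shows that it has no Polish group topology at all.

Let $N$ be a non-trivial perfect normal subgroup of $G$. Then $N=[N,N]$ is a
non-trivial normal subgroup of $G'$. Since $G'$ is simple (\cite{CHMSS2}), we
get $N=G'$. Hence $N$ has neither of the two properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further comments}\label{sec.comments}

\subsection*{Smaller and smaller completions}

Theorem~\ref{theo.polish} says that Polishable normal subgroups never reach
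$G'$. On the sphere one can also see that they never stop decreasing.

\begin{coro}
Let $S=\bbS^2$. Every non-trivial Polishable normal subgroup $P$ of $G$
strictly contains another one.
\end{coro}

\begin{proof}
Since $G$ has trivial centre, $[P,G]$ is a non-trivial normal subgroup of
$G'$. Hence $P$ contains $G'$ and is not narrow. By
Lemma~\ref{lem.polishable} there is $g_0\in P$ with $\|g_0\|=\infty$. Choose
$c\in\ell^1$ such that $g_0$ does not belong to
$$
P_c=\Big\{g\in G:\ \sum_k|c_k\nu_k(g)|<\infty\Big\}.
$$
This is a normal subgroup containing $G'$. The sequence of terms of the series
defining $\beta$ is a continuous cocycle with values in $\ell^1$. As in
Lemma~\ref{lem.extension}, it makes $\ell^1\times G$ a Polish group. The set
of pairs $(a,g)$ with $a_k=c_k\nu_k(g)$ for every $k$ is a closed subgroup,
and it projects bijectively onto $P_c$. So $P_c$ is Polishable. The group
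$P\cap P_c$ is then Polishable as well, being identified with a closed
subgroup of $P\times P_c$. It contains $G'$ and does not contain $g_0$.
\end{proof}

\subsection*{The two-term Weyl law}

It is asked in~\cite{CHMSS2} whether the limit in
Proposition~\ref{prop.links} holds for every area-preserving diffeomorphism
compactly supported in the disc. Every element of $G'$ is a product of
conjugates of such diffeomorphisms, but on $G'$ no law of this kind can hold.

\begin{coro}
For a generic $t\in X$, the bounded sequence $(\nu_k(W(t)))_k$ does not
converge.
\end{coro}

\begin{proof}
Given $l$, the set of those $t$ such that
$|\nu_k(W(t))-\nu_l(W(t))|>\frac13$ for some $k>l$ is open. It suffices to
show that it is dense. Let $O$ be a non-empty open set. As $\nu_l$ is
continuous, we may take $n$ in Lemma~\ref{lem.perturb} so large that
$|\nu_l(\Delta_n(w))|<\frac1{10}$. By Lemma~\ref{lem.model} there is $k>l$
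with $\nu_k(\Delta_n(w))>\frac9{10}$. The values of $\nu_k-\nu_l$ at $W(t)$
and $W(t')$ then differ by more than $\frac45$. So one of the points $t,t'$ of
$O$ lies in our set.
\end{proof}

\subsection*{Continuous cohomology}

Take for $\mathcal T$ the $C^0$ topology, and let $c$ and $\beta$ be as in
section~\ref{sec.continuity}. The bounded continuous cocycle $\beta$ is the
coboundary of the function $q$ on $G$. If it were also the coboundary of a
continuous function $b$, then $q-b$ would be a morphism to $\bbR$. It would
vanish on $G'$, and $q_c$ would be continuous, which is not the case. Thus the
natural map from the continuous cohomology $H^2_{\mathrm{cont}}(G;\bbR)$ to
the cohomology of the discrete group $G$ is not injective.

\subsection*{Positive genus}

Our results are limited to the disc and the sphere. The constructions of
sections~\ref{sec.squares} and~\ref{sec.not-narrow} take place in a square, and
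make sense on any surface. The restriction comes from
Proposition~\ref{prop.links}, which provides quasi-morphisms on the whole
group only in genus zero. We do not settle Question~\ref{ques.main} for the
other surfaces.

\begin{thebibliography}{CHMSS2}

\bibitem[AP]{AP} S.~Alpern and V.~S.~Prasad, \emph{Typical dynamics of volume
preserving homeomorphisms}, Cambridge Tracts in Mathematics 139, Cambridge
University Press, 2000.

\bibitem[Ba]{Banyaga} A.~Banyaga, Sur la structure du groupe des
diff\'eomorphismes qui pr\'eservent une forme symplectique, \emph{Comment.
Math. Helv.} 53 (1978), 174--227.

\bibitem[CHMSS1]{CHMSS1} D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y.~Mak,
S.~Seyfaddini and I.~Smith, Quantitative Heegaard Floer cohomology and the
Calabi invariant, \emph{Forum Math. Pi} 10 (2022); arXiv:2105.11026.

\bibitem[CHMSS2]{CHMSS2} D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y.~Mak,
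S.~Seyfaddini and I.~Smith, Subleading asymptotics of link spectral invariants
and homeomorphism groups of surfaces, arXiv:2206.10749.

\bibitem[CHS1]{CHS1} D.~Cristofaro-Gardiner, V.~Humili\`ere and S.~Seyfaddini,
Proof of the simplicity conjecture, \emph{Ann. of Math.} 199 (2024);
arXiv:2001.01792.

\bibitem[CHS2]{CHS2} D.~Cristofaro-Gardiner, V.~Humili\`ere and S.~Seyfaddini,
PFH spectral invariants on the two-sphere and the large scale geometry of
Hofer's metric, arXiv:2102.04404.

\bibitem[Fa]{Fathi} A.~Fathi, Structure of the group of homeomorphisms
preserving a good measure on a compact manifold, \emph{Ann. Sci. \'Ecole Norm.
Sup.} 13 (1980), 45--93.

\bibitem[GG]{GG} J.-M.~Gambaudo and \'E.~Ghys, Enlacements asymptotiques,
\emph{Topology} 36 (1997), 1355--1379.

\bibitem[Ka]{Kallman} R.~Kallman, Uniqueness results for homeomorphism groups,
\emph{Trans. Amer. Math. Soc.} 295 (1986), 389--396.

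\bibitem[Ke]{Kechris} A.~Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[La]{Lax} P.~Lax, Approximation of measure preserving transformations,
\emph{Comm. Pure Appl. Math.} 24 (1971), 133--135.

\bibitem[LR]{LeRoux} F.~Le Roux, Simplicity of
$\Homeo(\bbD^2,\partial\bbD^2,\mathrm{Area})$ and fragmentation of symplectic
diffeomorphisms, \emph{J. Symplectic Geom.} 8 (2010), 73--93.

\bibitem[Ma]{Mann} K.~Mann, Automatic continuity for homeomorphism groups and
applications, \emph{Geom. Topol.} 20 (2016), 3033--3056.

\bibitem[OM]{OhMuller} Y.-G.~Oh and S.~M\"uller, The group of Hamiltonian
homeomorphisms and $C^0$-symplectic topology, \emph{J. Symplectic Geom.} 5
(2007), 167--219.

\bibitem[OU]{OU} J.~Oxtoby and S.~Ulam, Measure-preserving homeomorphisms and
metrical transitivity, \emph{Ann. of Math.} 42 (1941), 874--920.

\bibitem[PS]{PS} L.~Polterovich and E.~Shelukhin, Lagrangian configurations
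and Hamiltonian maps, \emph{Compos. Math.} 159 (2023).

\bibitem[Ro]{Rosendal} C.~Rosendal, Automatic continuity in homeomorphism
groups of compact $2$-manifolds, \emph{Israel J. Math.} 166 (2008), 349--367.

\end{thebibliography}

\end{document}
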